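\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Compactness and infinitely many solutions for\\ fractional Choquard equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite energy solutions of
$$(-\Delta)^s u+V(x)u=(I_\alpha*|u|^r)|u|^{r-2}u\quad\hbox{on }\R^N,$$
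with no assumption on sign, symmetry or Morse index. Here $s\in(0,1]$ and $r$ is any subcritical exponent, possibly smaller than $2$. We show that the attraction of the Riesz potential forbids splitting: if $V$ is constant or of short range, the $H^1$ solutions of bounded energy decay uniformly around a single point and are compact up to translations. For constant $V$ we deduce that every Lusternik--Schnirelmann level on the whole of $H^s(\R^N)$ is critical, that the $k$-th level has order $k^{1-\frac{\alpha}{N(r-1)}}$, and that for $r=2$ the energies of all solutions form a discrete set. We also obtain infinitely many solutions for nonsymmetric potentials that approach their limit at a polynomial rate, either from below or, faster than $I_\alpha$, from above.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the doubly nonlocal equation
\begin{equation}\label{eq}
(-\Delta)^s u+V(x)u=\big(I_\alpha*|u|^r\big)|u|^{r-2}u\quad\hbox{on }\R^N,
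\end{equation}
where $N\ge2$, $s\in(0,1]$, $\alpha\in(0,N)$, $I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$ and
\begin{equation}\label{range}
\frac{N-2s}{N+\alpha}<\frac1r<\frac{N}{N+\alpha}.
\end{equation}
Its solutions are the critical points in $H^s(\R^N)$ of
$$\cI_V(u):=\frac12\int_{\R^N}\big(|(-\Delta)^{s/2}u|^2+V|u|^2\big)-\frac1{2r}\int_{\R^N}\big(I_\alpha*|u|^r\big)|u|^r .$$
For $N=3$ and $\alpha=r=2$, the case $s=1$ is the Choquard--Pekar or Schr\"odinger--Newton equation, and the case $s=\frac12$ describes stationary massless boson stars.

Positive solutions with $V\equiv\mu>0$ are by now well understood. We refer to \cite{MS0,MS3,DSS} for ground states, and to the recent preprints \cite{CGWY,FLZ,XZZ} for uniqueness and nondegeneracy. To describe their decay, let $\nu:=N+2s$ if $s<1$, let $\nu>N$ be an arbitrary fixed number if $s=1$, and set
$$\beta:=\min\Big\{\frac{N-\alpha}{2-r},\,\nu\Big\}\ \hbox{ if }r<2,\qquad \beta:=\nu\ \hbox{ if }r\ge2 .$$
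By \eqref{range} we have $\beta>N$. Completing \cite{MS0,DSS}, Gallo proved the following.

\begin{Theorem}[\cite{Gal}]\label{gallo}
Let $s<1$, $r<2$, $V\equiv\mu$, and let $u$ be a positive, radially decreasing solution of \eqref{eq}. Then $u(x)|x|^\beta$ stays between two positive constants for large $|x|$.
\end{Theorem}

One of the motivations given in \cite{Gal} is the study of potentials which approach their limit from above or oscillate. There, as in any problem above the ground state level, the obstacle is that Palais--Smale sequences can split into several bumps drifting apart.

Infinitely many solutions are known under radial or other continuous symmetries \cite{Lio,CGT,CCS,HJX} and for periodic potentials \cite{Ack}. With finite symmetry groups, solutions at particular low levels are found in \cite{CCS,MPS,XW,CX}. Ghimenti and Van Schaftingen \cite{GVS} discovered that the attraction between two bumps restores compactness at the least odd level and, for $r>2$, at the least nodal level; see \cite{GMVS} for $r=2$. These results rest on strict energy inequalities at the level under consideration.

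We prove that the attraction gives compactness \emph{at every energy}. Throughout the paper we assume
\begin{itemize}
\item[(V)] $V\in C^1(\R^N)$, $\ 0<\inf V\le\sup V<\infty$, $\ |\nabla V(x)|\le C(1+|x|)^{-1}$,
\end{itemize}
and we use one of the following conditions at infinity:
\begin{itemize}
\item[(V$_0$)] $|\nabla V(x)|=o(|x|^{\alpha-N-1})$ as $|x|\to\infty$;
\item[(V$_+$)] $\frac{x}{|x|}\cdot\nabla V(x)\ge c_0\big(|\nabla V(x)|+|x|^{-1-\gamma}\big)$ for large $|x|$, with $c_0>0$ and $0<\gamma<2\beta-N$;
\item[(V$_-$)] (V$_0$) holds, and the inequality in (V$_+$) holds for $-V$.
\end{itemize}
The short range condition (V$_0$) includes constants, and implies that $V$ has a limit $V_\infty$ at infinity.

\begin{Theorem}[Compactness]\label{T1}
Assume {\rm(V$_0$)} or {\rm(V$_+$)}, and let $E>0$. There is $C$ such that every real or complex solution $u\in H^1(\R^N)$ of \eqref{eq} with $\cI_V(u)\le E$ satisfies
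$$|u(x)|\le C(1+|x-x_u|)^{-\beta}\quad\hbox{for some }x_u\in\R^N .$$
The functions $u(\cdot+x_u)$ form a relatively compact subset of $H^s(\R^N)$. Under {\rm(V$_+$)} or {\rm(V$_-$)} one can take $x_u=0$.
\end{Theorem}

If $s\ge\frac12$ or $r\ge2$, every $H^s$ solution lies in $H^1$ (Lemma \ref{H1}). The exponent $\beta$ is optimal for $s<1$, by Theorem \ref{gallo} and \cite{DSS}.

Next, define the Lusternik--Schnirelmann levels
$$c_k(V):=\inf_A\ \max_{u\in A}\ \max_{t>0}\ \cI_V(tu),\qquad k\ge1,$$
where $A$ runs over the compact symmetric sets of nonzero real functions in $H^s(\R^N)$ with Krasnosel'skii genus at least $k$. No spatial symmetry is imposed. We write $a_k\asymp b_k$ if $a_k/b_k$ stays between two positive constants.

\begin{Theorem}[Min--max levels]\label{T2}
We have $c_k(V)\asymp k^{1-\frac{\alpha}{N(r-1)}}$. Moreover, for every $k\ge1$:
\begin{itemize}
\item[{\rm(i)}] if $V$ is constant or satisfies {\rm(V$_+$)}, then $c_k(V)$ is a critical value of $\cI_V$;
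\item[{\rm(ii)}] if $V$ satisfies {\rm(V$_0$)}, then $c_k(V)$ is a critical value of $\cI_V$ or of $\cI_{V_\infty}$.
\end{itemize}
\end{Theorem}

If $V$ approaches its limit from above, it repels the solution as a whole. A different min--max scheme then gives the same number of levels, up to a constant factor.

\begin{Theorem}[Multiplicity without symmetry]\label{T3}
Assume {\rm(V$_+$)} or {\rm(V$_-$)}. Then \eqref{eq} has infinitely many real solutions. More precisely, there are solutions $u_k\in H^s(\R^N)$, $k\ge1$, with
$$\cI_V(u_k)\asymp k^{1-\frac{\alpha}{N(r-1)}} .$$
\end{Theorem}

For example, let $V$ be any positive $C^1$ function that equals $V_\infty+a(\frac x{|x|})|x|^{-\gamma}$ outside a ball, with $V_\infty>0$ and $a\in C^1(S^{N-1})$. Theorem \ref{T3} applies if $a<0$ and $0<\gamma<2\beta-N$, and also if $a>0$ and $N-\alpha<\gamma<2\beta-N$. For $s=1$ and $r\ge2$ there is no upper restriction on $\gamma$. To our knowledge, the three theorems are new also in the case $s=1$, $N=3$, $\alpha=r=2$.

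The mechanism is the classical fact that gravitating bodies cannot stay at rest. Two bumps at distance $R$ interact through the Riesz term with energy of order $R^{\alpha-N}$, whatever their signs. We extend the upper bound of Theorem \ref{gallo} to arbitrary solutions, uniformly in the number and position of the bumps. Since $\beta>N$, all other interactions turn out to be $o(R^{\alpha-N})$, and a domain variation which pulls the bumps together gives a contradiction.

The plan of approximating by compact problems and excluding splitting through a local Pohozaev identity is due to Cerami, Devillanova and Solimini \cite{CDS}. They treated the local Schr\"odinger equation under a condition similar to (V$_+$), and in their work the inward force comes from the potential. Here it comes from the equation itself, which allows constant and repulsive potentials.

\medskip
Section \ref{comments} contains consequences and comments, and Section \ref{prelim} fixes the notation. The decay estimate is proved in Section \ref{above} and the absence of splitting in Section \ref{attraction}. Section \ref{minmax} deals with the min--max constructions, and Section \ref{proofs} completes the proofs. Two auxiliary lemmas are in the Appendix.

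\section{Comments and generalizations}\label{comments}

For $r=2$ compactness can be combined with analyticity.

\begin{Theorem}\label{T4}
Let $r=2$, and let $V$ be constant or satisfy {\rm(V$_+$)} or {\rm(V$_-$)}. The energies of all nontrivial real or complex solutions of \eqref{eq} form an increasing sequence that tends to $+\infty$.
\end{Theorem}

A finiteness theorem of this kind is known for the Hartree--Fock functional below its first threshold \cite{Ash}. Here no threshold appears.

\begin{Corollary}\label{SN}
The numbers $\mu>0$ for which the Schr\"odinger--Newton problem
$$-\Delta u+\mu u=(I_2*|u|^2)u\quad\hbox{on }\R^3,\qquad u\in H^1(\R^3),\quad\|u\|_2=1,$$
has a solution form a sequence decreasing to $0$. It contains min--max values $\mu_k\asymp k^{-2/3}$. Likewise, the masses $\|u\|_2^2$ of all nontrivial $H^{1/2}$ solutions of $\sqrt{-\Delta}\,u+\mu u=(I_2*|u|^2)u$ on $\R^3$, with $\mu>0$, form an increasing sequence that tends to $+\infty$.
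\end{Corollary}

The order $k^{-2/3}$ is that of the eigenvalues of the hydrogen atom, counted with multiplicity.

\begin{Remark}[Anisotropic kernels]\label{kernel}
Theorems \ref{T1}--\ref{T3} and \ref{T4} remain true if $I_\alpha$ is replaced by any positive even kernel $K\in C^1(\R^N\setminus\{0\})$ which is homogeneous of degree $\alpha-N$. The proofs are written for such a $K$. For instance, the anisotropic Pekar equation with $K(x)=|Ax|^{-1}$ in $\R^3$, $A$ invertible, has infinitely many solutions, although no radial reduction is available.
\end{Remark}

\begin{Remark}[The local equation]
Theorem \ref{T2} has no analogue for $-\Delta u+u=|u|^{q-2}u$. There the second level is twice the first. It is not critical, since the positive solution is unique up to translation and sign-changing solutions have more than twice its energy \cite{Weth}.
\end{Remark}

\begin{Remark}[What remains open]
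Under (V$_0$) alone we exclude splitting, but not the escape of the whole solution to infinity. This is the reason for the alternative in Theorem \ref{T2}(ii). We do not prove that \emph{every} short range potential has infinitely many solutions. Also, when $s<\frac12$ and $r<2$, membership in $H^1$ is a true hypothesis in Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} do not need it.
\end{Remark}

\section{Preliminaries}\label{prelim}

\subsection{Definitions and notations}

With $K$ as in Remark \ref{kernel}, set
$$\Phi_u:=K*|u|^r,\qquad \cD(u):=\int\Phi_u|u|^r,\qquad q:=\frac{2Nr}{N+\alpha}.$$
By \eqref{range}, $0<\frac12-\frac1q<\frac sN$. The Hardy--Littlewood--Sobolev (HLS) inequality shows that $\cD$ is $C^1$ on $L^q$ and that $\cD(u)\le C\|u\|_q^{2r}$.

For $\eps\in[0,1]$ let
$$L_\eps:=(-\Delta)^s-\eps\Delta,\qquad Q_\eps(u):=\|(-\Delta)^{s/2}u\|_2^2+\eps\|\nabla u\|_2^2 .$$
The extra Laplacian will keep our approximate solutions in $H^1$. Let $\mu:=\inf V$.

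\begin{Definition}
Let $W\in C^1(\R^N)$ with $W\ge\mu$, possibly unbounded. A function $u\ne0$ is a \emph{$\Lambda$-solution with data $(\eps,W)$} if $Q_\eps(u)+\int W|u|^2\le\Lambda$ and
\begin{equation}\label{app}
L_\eps u+Wu=\Phi_u|u|^{r-2}u
\end{equation}
holds against all test functions on which this quadratic form is finite.
\end{Definition}

Such a function satisfies $Q_\eps(u)+\int W|u|^2=\cD(u)$. In particular $\cI_V(u)=\frac{r-1}{2r}\cD(u)$ for solutions of \eqref{eq}.

\subsection{The resolvent kernel}

\begin{Lemma}\label{green}
For $\lambda>0$, the kernel $G_\lambda$ of $(L_\eps+\lambda)^{-1}$ is positive and has integral $1/\lambda$. Uniformly in $\eps\in[0,1]$,
$$G_\lambda(x)\le C|x|^{-\nu},\qquad \|G_\lambda\|_a\le C_a\quad\hbox{if }0\le1-\tfrac1a<\tfrac{2s}N .$$
Every $\Lambda$-solution satisfies
\begin{equation}\label{dom}
|u|\le G_\mu*\big(\Phi_u|u|^{r-1}\big).
\end{equation}
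\end{Lemma}

\begin{proof}
We have $G_\lambda=\int_0^\infty e^{-\lambda t}P_t*H_{\eps t}\,dt$, where $P_t$ and $H_t$ are the heat kernels of $(-\Delta)^s$ and $-\Delta$. The $L^a$ bound follows from $\|P_t\|_a=Ct^{-\frac N{2s}(1-\frac1a)}$.

Both kernels are probability densities bounded by $Ct^{b}|x|^{-\nu}$ for suitable $b>0$; for $s<1$ this is the estimate $P_t(x)\le Ct|x|^{-N-2s}$ of \cite{BG}. Splitting the convolution according to which argument exceeds $|x|/2$ gives the pointwise bound.

Finally, Trotter's formula gives $|e^{-t(L_\eps+W)}f|\le e^{-\mu t}e^{-tL_\eps}|f|$. Integration in $t$ yields \eqref{dom}.
\end{proof}

\section{Estimate from above}\label{above}

In this section $u$ is a $\Lambda$-solution, $w:=|u|$ and $\Phi:=\Phi_u$. The constants depend only on $N,s,r,K,\nu,\mu,\Lambda$, and not on the data $(\eps,W)$.

Let $\varrho:=r$ if $r<2$. If $r\ge2$, fix $\varrho\in(\frac{N+\alpha}N,2)$ with $\frac{N-\alpha}{2-\varrho}\ge\nu$. With $\sigma:=\frac1{2-\varrho}$ we have in both cases $\beta=\min\{\sigma(N-\alpha),\nu\}$.

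\begin{Lemma}\label{bounds}
We have $\|w\|_1+\|w\|_\infty+\|\Phi^\sigma\|_1+\|\Phi\|_\infty\le C$, and
\begin{equation}\label{sub}
\Phi\le CK*w^\varrho,\qquad \Phi w^{r-1}\le\tfrac\mu2w+C\Phi^\sigma,\qquad w\le C\,G_{\mu/2}*\Phi^\sigma .
\end{equation}
\end{Lemma}

\begin{proof}
By Sobolev's inequality $w$ is bounded in $L^2\cap L^q$. Suppose it is bounded in $L^t$ with $t\ge q$ and $t\ne Nr/\alpha$. By the HLS inequality, or H\"older's if $t>Nr/\alpha$, the function $\Phi w^{r-1}$ is bounded in $L^a$, where
$$\frac1a=\frac{r-1}t+\Big(\frac rt-\frac\alpha N\Big)_+<1 .$$
Put $\kappa:=\frac{N+\alpha}{Nr}-\frac{N-2s}N\in(0,\frac{2s}N)$. The inequality $\frac1a-\frac{2s}N\le\frac1t-\kappa$ holds at $\frac1t=0$, and with equality at $t=q$. By convexity in $\frac1t$ it holds for all $t\ge q$. Hence \eqref{dom} and Young's convolution inequality lower $\frac1t$ by at least $\frac\kappa2$, or bring it to $0$. After finitely many steps $w$, and then $\Phi$, are bounded in $L^\infty$.

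Now $w^r\le Cw^\varrho$ and $w^{r-1}\le Cw^{\varrho-1}$. This gives the first inequality in \eqref{sub}. The second follows from Young's product inequality, as in \cite{Gal}. Inserting it in \eqref{dom} and iterating gives the third, because $\sum_{j\ge0}(\mu/2)^jG_\mu^{*(j+1)}=G_{\mu/2}$.

It remains to lower the integrability exponent. Suppose $w$ is bounded in $L^t$ with $\varrho<t\le2$. By the HLS inequality, $\int\Phi^{\sigma t'}\le C$, where
$$\frac1{t'}=\sigma\Big(\frac\varrho t-\frac\alpha N\Big)\ge\frac1t+\sigma\Big(\varrho-1-\frac\alpha N\Big).$$
The last term is a fixed positive number. By \eqref{sub}, $w$ is bounded in $L^{\max\{t',1\}}$. Starting from $t=2$, we thus reach every $t>\varrho$ in finitely many steps. For $t$ close to $\varrho$ we have $t'<1$, since $\sigma(1-\frac\alpha N)>1$. Hence $\Phi^\sigma$ and $w$ are bounded in $L^1$.
\end{proof}

\begin{Proposition}\label{decay}
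There are points $x^1,\dots,x^J$, with $1\le J\le C$, and constants $\rho,c>0$ such that, for $d(x):=\min_j|x-x^j|$,
\begin{equation}\label{multi}
|u|\le C(1+d)^{-\beta},\qquad \Phi_u\le C(1+d)^{\alpha-N},\qquad \int_{B_\rho(x^j)}|u|^2\ge c\quad\hbox{for all }j.
\end{equation}
\end{Proposition}

We call $x^1,\dots,x^J$ the \emph{centres} of $u$.

\begin{proof}
\emph{Step 1: a recursive inequality.} Let $d$ be the distance from any nonempty finite set, and put $m(R):=\operatorname{ess\,sup}_{d\ge R}w$ for $R\ge1$. The function $g:=w^\varrho\mathbf 1_{\{d\ge R/4\}}$ satisfies
$$\|K*g\|_\infty\le C\|g\|_\infty^{1-\alpha/N}\|g\|_1^{\alpha/N}\le Cm(R/4)^{\varrho-\alpha/N},$$
where we take $R\ge4$ and use $\|w\|_1\le C$. Therefore
\begin{equation}\label{phi}
\Phi\le CR^{\alpha-N}+Cm(R/4)^{\varrho-\alpha/N}\quad\hbox{on }\{d\ge R/2\}.
\end{equation}
In the last inequality of \eqref{sub}, the region $\{d<R/2\}$ contributes at most $CR^{-\nu}\|\Phi^\sigma\|_1$ at the points where $d\ge R$. Consequently
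\begin{equation}\label{rec}
m(R)\le C_*m(R/4)^\theta+C_*R^{-\beta},\qquad\theta:=\sigma\Big(\varrho-\frac\alpha N\Big)>1,
\end{equation}
with $C_*$ independent of the finite set.

\emph{Step 2: choice of the points.} From $\|u\|_q^2\le C\cD(u)\le C\|u\|_q^{2r}$ we get $\|u\|_q\ge c$, and hence $\|u\|_\infty\ge c_1>0$. Fix $\delta\in(0,c_1)$ with $C_*\delta^{\theta-1}\le\frac124^{-\beta}$.

The function $\bar w:=G_\mu*(\Phi w^{r-1})$ is continuous, and $w\le\bar w\le CG_\mu*w^{r-1}$. By Lemma \ref{green} we can choose $\rho\ge1$ so that the exterior of $B_\rho(x)$ contributes at most $\delta/2$ to the last expression at any point $x$. If $\bar w(x)\ge\delta$, H\"older's inequality with $G_\mu\in L^a$, for $a>1$ close to $1$, then gives $\int_{B_\rho(x)}w^2\ge c$.

Take a maximal family of disjoint balls $B_\rho(x^j)$ with $\bar w(x^j)\ge\delta$. It is nonempty, it has at most $\|u\|_2^2/c$ members, and $m(2\rho)\le\delta$.

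\emph{Step 3.} For $R\ge8\rho$, inequality \eqref{rec} now gives
$$R^\beta m(R)\le\tfrac12(R/4)^\beta m(R/4)+C_* .$$
Thus $R^\beta m(R)\le C$. The bound on $\Phi$ follows from \eqref{phi}, because $\varrho-\frac\alpha N>1$ and $\beta>N$.
\end{proof}

Note that also $\int_{B_\rho(x^j)}|u|^r\ge c$, since $u$ is bounded.

\section{Attraction between bumps and compactness}\label{attraction}

\subsection{A domain variation identity}

For a vector field $X\in C_c^\infty(\R^N,\R^N)$ and $f,g\in H^2$ define the symmetric form
$$B_X(f,g):=-\re\int\big(L_\eps f\;X\cdot\nabla\bar g+L_\eps g\;X\cdot\nabla\bar f\big).$$
If $\varphi_t$ is the flow of $X$, then $B_X(f,f)$ is the derivative of $Q_\eps(f\circ\varphi_t^{-1})$ at $t=0$. By a change of variables, for $s<1$ the fractional part of $B_X(f,f)$ is a constant multiple of
$$\iint\frac{|f(x)-f(z)|^2}{|x-z|^{N+2s}}\Big[\dv X(x)+\dv X(z)-(N+2s)\frac{(X(x)-X(z))\cdot(x-z)}{|x-z|^2}\Big]dx\,dz .$$
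A Laplacian contributes $\int\big(\dv X\,|\nabla f|^2-2\re\partial_iX_j\,\partial_if\,\partial_j\bar f\big)$. By polarization,
\begin{equation}\label{B}
|B_X(f,g)|\le C\|\nabla X\|_\infty Q_\eps(f)^{1/2}Q_\eps(g)^{1/2},
\end{equation}
so $B_X$ extends to $H^1$.

\begin{Lemma}\label{poho}
Let $u\in H^1$ be a $\Lambda$-solution with data $(\eps,W)$, and let $g:=|u|^r$. Then
\begin{multline}\label{id}
B_X(u,u)+\int\dv(WX)|u|^2\\
=\frac2r\int(\dv X)\Phi_ug+\frac1r\iint\big(X(x)-X(z)\big)\cdot\nabla K(x-z)\,g(x)g(z)\,dx\,dz .
\end{multline}
If $\int|\nabla W||u|^2<\infty$, then
\begin{equation}\label{force}
\int\nabla W\,|u|^2=0 .
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma \ref{bounds}, $u\in L^\infty$ and $L_\eps u\in L^2_{loc}$. Mollifying $u$ with a compactly supported kernel shows that $B_X(u,u)=-2\re\int L_\eps u\,X\cdot\nabla\bar u$. Hence, by \eqref{app}, the left side of \eqref{id} equals $-\frac2r\int\Phi_uX\cdot\nabla g$.

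Since $g\in H^1$, this is the derivative of $\frac1r\cD(u\circ\varphi_t^{-1})$ at $t=0$. Computing the same derivative after a change of variables gives the right side of \eqref{id}. Differentiation under the integral is allowed because
\begin{equation}\label{Kb}
\big|(X(x)-X(z))\cdot\nabla K(x-z)\big|\le C\|\nabla X\|_\infty K(x-z).
\end{equation}
For \eqref{force}, take $X=e\,\chi(\cdot/T)$ with $e\in\R^N$ and a cutoff $\chi$, and let $T\to\infty$. All terms except $\int X\cdot\nabla W|u|^2$ are $O(1/T)$.
\end{proof}

\subsection{The leading interaction}

Fix $p$ with
\begin{equation}\label{p}
\max\{2,1+\gamma\}<p<2\beta-N+1,\qquad U(x):=|x|^p,
\end{equation}
where $\gamma:=0$ if only (V$_0$) is assumed.

Let $u_n\in H^1$ be $\Lambda$-solutions with data $(\eps_n,W_n)$ and centres $x_n^1,\dots,x_n^J$. Let $S_n\to\infty$, and suppose that each $x_n^j/S_n$ converges. Denote the distinct limits by $z_1,\dots,z_A$. By \eqref{multi}, along a subsequence there are numbers $M_a,m_a>0$ such that
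\begin{equation}\label{meas}
\int\psi_n\Big(\frac x{S_n}\Big)|u_n|^2\to\sum_aM_a\psi(z_a),\qquad \int_{B_{\tau S_n}(S_nz_a)}|u_n|^r\to m_a .
\end{equation}
The first limit holds whenever $\psi_n\to\psi$ locally uniformly, $\psi$ is continuous and $|\psi_n|\le C(1+|x|^{p-1})$; here we use $p-1<2\beta-N$. The second holds for every small $\tau>0$, because $r\beta>N$.

Let $\tau$ be so small that the balls $\overline B_{4\tau}(z_a)$ are disjoint. Take $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$, and put
\begin{equation}\label{X}
X_n(x):=\sum_aS_nz_a\,\chi\Big(\frac{x-S_nz_a}{\tau S_n}\Big).
\end{equation}
This field moves each group of bumps rigidly, and $\|\nabla X_n\|_\infty\le C$.

\begin{Lemma}\label{attr}
In this setting,
$$S_n^{N-\alpha}\int X_n\cdot\nabla W_n\,|u_n|^2\ \longrightarrow\ -\frac{N-\alpha}r\sum_{a\ne b}m_am_bK(z_a-z_b).$$
In particular, the limit is negative if $A\ge2$.
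\end{Lemma}

\begin{proof}
We drop the index $n$ and estimate the terms of \eqref{id}. Choose cutoffs $\chi_a$ equal to $1$ on $B^a:=B_{\tau S}(Sz_a)$, supported in $B_{2\tau S}(Sz_a)$, with $|\nabla\chi_a|\le C/S$. Set
$$\eta:=1-\sum_a\chi_a,\qquad u^0:=\eta u,\qquad u^a:=\chi_au,\qquad \Omega:=\R^N\setminus\bigcup_aB^a .$$
For large $n$ we have $d\ge\tau S/2$ on $\Omega$. Thus \eqref{multi} gives
\begin{equation}\label{far}
\sup_\Omega|u|\le CS^{-\beta},\qquad\int_\Omega\Phi_u|u|^r\le CS^{\alpha-N}S^{N-r\beta}=o(S^{\alpha-N}).
\end{equation}

\emph{Energy of the tail.} Test \eqref{app} with $\eta^2u$. This shows that $Q_\eps(u^0)+\int W|u^0|^2$ is at most
$$\int_\Omega\Phi_u|u|^r+C\int|\nabla\eta|^2|u|^2+C\iint\frac{(\eta(x)-\eta(z))^2|u(x)||u(z)|}{|x-z|^{N+2s}}\,dx\,dz,$$
where the double integral is absent for $s=1$. Its integrand vanishes unless one of the two points lies in $\Omega$. So the last two terms are at most $CS^{-2s}\|u\|_1\sup_\Omega|u|\le CS^{-\beta-2s}$, and
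\begin{equation}\label{tail}
Q_\eps(u^0)+\int W|u^0|^2=o(S^{\alpha-N}).
\end{equation}
Since $\eta=1$ wherever $\dv X\ne0$, both terms of \eqref{id} that contain $\dv X$ are $o(S^{\alpha-N})$.

\emph{The kinetic term.} Write
$$B_X(u,u)=B_X(u^0,u^0)+\sum_{a\ge1}B_X(u^a,u+u^0).$$
The first term is $o(S^{\alpha-N})$ by \eqref{B} and \eqref{tail}.

Let $f,h$ be test functions, with $f$ supported in $B_{2\tau S}(Sz_a)$. A constant field gives the zero form, so we may replace $X$ by $Y:=X-Sz_a$, which vanishes on $B_{3\tau S}(Sz_a)$. Then
$$B_X(f,h)=\re\int\dv\big(Y(-\Delta)^sf\big)\,\bar h .$$
On the support of $Y$ we have $|Y|\le CS$ and $|\nabla^i(-\Delta)^sf|\le CS^{-N-2s-i}\|f\|_1$ for $i=0,1$. Hence $|B_X(f,h)|\le CS^{-N-2s}\|f\|_1\|h\|_1$. By density this applies to $f=u^a$ and $h=u+u^0$. We conclude that $B_X(u,u)=o(S^{\alpha-N})$.

\emph{The Riesz term.} Consider the double integral in \eqref{id}. Pairs with a point in $\Omega$ contribute $o(S^{\alpha-N})$, by \eqref{Kb} and \eqref{far}. Pairs in the same ball $B^a$ contribute nothing. By \eqref{meas}, pairs in $B^a\times B^b$ with $a\ne b$ contribute
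$$S^{\alpha-N}\big(m_am_b\,(z_a-z_b)\cdot\nabla K(z_a-z_b)+o(1)\big).$$
Euler's relation $z\cdot\nabla K(z)=-(N-\alpha)K(z)$ completes the proof.
\end{proof}

\subsection{Absence of splitting}

Under (V$_\pm$) there is $\tau_0\in(0,\frac12]$ such that, for large $|\xi|$,
\begin{equation}\label{cone}
\pm\frac{\xi}{|\xi|}\cdot\nabla V(x)\ge c|\xi|^{-1-\gamma}\quad\hbox{if }|x-\xi|\le\tau_0|\xi| .
\end{equation}
Indeed, $\big|\frac x{|x|}-\frac\xi{|\xi|}\big|\le2\tau_0$, so it suffices that $2\tau_0\le c_0$. If only (V$_0$) is assumed, we put $\tau_0:=\frac12$.

\begin{Proposition}\label{nosplit}
Let $u_n\in H^1$ be $\Lambda$-solutions with data $(\eps_n,W_n)$, where $W_n=V+\eps_nU(\cdot-y_n)$. Assume one of the following:
\begin{itemize}
\item[{\rm(a)}] {\rm(V$_0$)} holds and $y_n=0$;
\item[{\rm(b)}] {\rm(V$_+$)} holds and $y_n=0$;
\item[{\rm(c)}] {\rm(V$_-$)} holds, $\int\nabla V|u_n|^2=0$, and $y_n=0$ whenever $\eps_n=0$.
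\end{itemize}
Then, along a subsequence, the centres of $u_n$ stay at bounded distance from $x_n:=x_n^1$, so that
\begin{equation}\label{one}
|u_n(x)|\le C(1+|x-x_n|)^{-\beta}.
\end{equation}
In cases {\rm(b)} and {\rm(c)} the sequences $x_n$ and $y_n$ are bounded. In case {\rm(a)}, either $x_n$ is bounded, or $|x_n|\to\infty$ and $\eps_nU(x_n)\to0$.
\end{Proposition}

\begin{proof}
We pass to subsequences freely, and assume that the number of centres is constant. Let $R_n:=\max_j|x_n^j|$. By \eqref{multi} and \eqref{p}, identity \eqref{force} applies. It shows that in all three cases
\begin{equation}\label{ycond}
y_n\cdot\int\nabla U(x-y_n)|u_n|^2=0 .
\end{equation}
Suppose $|y_n|/(1+R_n)\to\infty$. Divide \eqref{ycond} by $|y_n|^p$ and use \eqref{meas} with $S_n=|y_n|$, so that $A=1$ and $z_1=0$. We get $-pM_1=0$, which is absurd. Hence $|y_n|\le C(1+R_n)$, and the proof is finished if $R_n$ is bounded.

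So let $R_n\to\infty$. Take $S_n=R_n$ and assume $y_n/R_n\to\bar z$.

\emph{Step 1: we have $A=1$.} Suppose $A\ge2$. Choose $\tau$ in \eqref{X} so that also $4\tau\le\tau_0|z_a|$ for every $z_a\ne0$. On the support of $X_n$ we then have $|x|\ge cR_n$. Under (V$_0$) this gives $X_n\cdot\nabla V=o(R_n^{\alpha-N})$ uniformly. Under (V$_+$) we have $X_n\cdot\nabla V\ge0$ by \eqref{cone}.

Next, \eqref{ycond} and \eqref{meas} give $\bar z\cdot\sum_aM_a\nabla U(z_a-\bar z)=0$. Therefore
$$R_n^{-p}\int X_n\cdot\nabla U(x-y_n)|u_n|^2\to\sum_aM_a\,z_a\cdot\nabla U(z_a-\bar z)=p\sum_aM_a|z_a-\bar z|^p>0 .$$
Altogether $\liminf R_n^{N-\alpha}\int X_n\cdot\nabla W_n|u_n|^2\ge0$, contrary to Lemma \ref{attr}.

Thus all $x_n^j/R_n$ tend to the same unit vector $z$. Outside $B_n:=B_{\tau_0R_n}(R_nz)$ we have $|u_n|\le C(R_n+|x|)^{-\beta}$. By (V), and since $N\ge2$,
\begin{equation}\label{err}
\int_{\R^N\setminus B_n}|\nabla V||u_n|^2\le CR_n^{N-1-2\beta}.
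\end{equation}
Moreover, if $y_n=0$, then
\begin{equation}\label{Uforce}
z\cdot\int\nabla U\,|u_n|^2=R_n^{p-1}\big(pM_1+o(1)\big).
\end{equation}

\emph{Step 2: cases {\rm(b)} and {\rm(c)}.} Since $\gamma<2\beta-N$, estimates \eqref{cone} and \eqref{err} give $\pm z\cdot\int\nabla V|u_n|^2>0$ for large $n$. In case (c) this contradicts the hypothesis. In case (b), together with \eqref{Uforce}, it contradicts \eqref{force}. So $R_n$ is bounded in these two cases.

\emph{Step 3: case {\rm(a)}.} By (V$_0$) and \eqref{err}, $\int\nabla V|u_n|^2=o(R_n^{\alpha-N-1})$. Then \eqref{force} and \eqref{Uforce} give $\eps_nR_n^{p-1}=o(R_n^{\alpha-N-1})$. Consequently $\eps_nU(x_n)\to0$, and
$$|\nabla W_n|=o(R_n^{\alpha-N-1})\quad\hbox{uniformly on }B_n .$$
Suppose that $S_n':=\max_j|x_n^j-x_n|\to\infty$. By Step 1, $S_n'=o(R_n)$. Apply Lemma \ref{attr} to $u_n(\cdot+x_n)$ at the scale $S_n'$, at which there are at least two distinct limit points. The corresponding field has size $O(S_n')$ and is supported in $B_n-x_n$. So the integral in that lemma is $S_n'\,o(R_n^{\alpha-N-1})=o\big((S_n')^{\alpha-N}\big)$, a contradiction.
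\end{proof}

\section{Min--max constructions}\label{minmax}

In this section all functions are real. Let $\vartheta:=1-\frac2q>0$, and note that
\begin{equation}\label{exp}
\frac{\vartheta r}{r-1}=1-\frac\alpha{N(r-1)} .
\end{equation}

\subsection{Growth of the levels}

The next lemma is a nonlinear width estimate in the spirit of \cite{Gro,DHM}. The thresholding argument in (i) is insensitive to translations.

\begin{Lemma}\label{width}
There are $c,C>0$ such that for every $k\ge1$:
\begin{itemize}
\item[{\rm(i)}] there is an odd continuous map $h_k:H^s\to\R^{k-1}$ such that $h_k(v)=0$ implies $\|v\|_{H^s}^2\ge ck^\vartheta\cD(v)^{1/r}$;
\item[{\rm(ii)}] there is a $k$-dimensional subspace $E_k\subset C_c^\infty$ on which $\|v\|_{H^1}^2\le Ck^\vartheta\cD(v)^{1/r}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $(\psi_\lambda)$ be an inhomogeneous orthonormal basis of compactly supported $C^2$ wavelets, and let $j(\lambda)\ge0$ be the scale of $\psi_\lambda$. Put $a_\lambda:=2^{sj(\lambda)}\int v\psi_\lambda$. By \cite{Mey}, $\|a\|_{\ell^2}$ is equivalent to $\|v\|_{H^s}$. Estimating one scale at a time,
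$$\|v\|_q\le C\sum_{j\ge0}2^{-j(s-\frac N2+\frac Nq)}\|a\|_{\ell^q}\le C\|a\|_{\ell^q}.$$
Let $a_k^*$ be the $k$-th largest of the numbers $|a_\lambda|$, and set $T_\lambda:=\operatorname{sgn}(a_\lambda)(|a_\lambda|-a_k^*)_+$. At most $k-1$ of the $T_\lambda$ are nonzero, and each is $2$-Lipschitz as a function of $a\in\ell^\infty$. Choose distinct numbers $t_\lambda\in(0,1)$ and define
$$h_k(v):=\Big(\sum_\lambda T_\lambda t_\lambda^i\Big)_{i=0,\dots,k-2}.$$
This map is odd and continuous. If $h_k(v)=0$, Vandermonde's determinant shows that all $T_\lambda$ vanish. Then $\|a\|_{\ell^\infty}=a_k^*\le k^{-1/2}\|a\|_{\ell^2}$, whence $\|a\|_{\ell^q}^2\le k^{-\vartheta}\|a\|_{\ell^2}^2$. We conclude by $\cD(v)^{1/r}\le C\|v\|_q^2$.

(ii) By Kashin's theorem \cite{Kas}, $\R^{2k}$ has a $k$-dimensional subspace on which $\|a\|_{\ell^1}\ge c\sqrt k\|a\|_{\ell^2}$, with $c$ independent of $k$. On it, H\"older's inequality gives $\|a\|_{\ell^r}^r\ge ck^{1-r/2}\|a\|_{\ell^2}^r$.

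Fix $0\ne\phi\in C_c^\infty(B_{1/2})$ and $2k$ points $\xi_i\in\mathbb Z^N$ in a ball of radius $Ck^{1/N}$. Let $E_k$ consist of the functions $v=\sum a_i\phi(\cdot-\xi_i)$ with $a$ in Kashin's subspace. Then $\|v\|_{H^1}=C\|a\|_{\ell^2}$, and
$$\cD(v)\ge ck^{\frac{\alpha-N}N}\|v\|_r^{2r}\ge ck^{1+\frac\alpha N-r}\|a\|_{\ell^2}^{2r}=ck^{-\vartheta r}\|a\|_{\ell^2}^{2r}.\qedhere$$
\end{proof}

\subsection{The confined problems}

Let $\cH$ be the Hilbert space with norm $\|v\|_\cH^2:=\|v\|_{H^1}^2+\int Uv^2$, and let $\cS$ be its unit sphere. The space $\cH$ embeds compactly in $L^2\cap L^q$. For $v\ne0$ and $y\in\R^N$ set
$$\Psi_\eps(v,y):=\frac{Q_\eps(v)+\int\big(V(x+y)+\eps U(x)\big)v^2\,dx}{\cD(v)^{1/r}} .$$
This function is $C^1$, and it is even and $0$-homogeneous in $v$.

For fixed $\eps>0$, the numerator is equivalent to $\|v\|_\cH^2$. Hence $\cD(v)$ and $\|v\|_2$ are bounded from below on sublevel sets in $\cS\times\R^N$. By the compact embedding, a sequence in $\cS\times\R^N$ along which $y$ and $\Psi_\eps$ are bounded and $\partial_v\Psi_\eps\to0$ has a convergent subsequence.

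If $\partial_v\Psi_\eps(v,y)=0$, then a positive multiple $u$ of $v(\cdot-y)$ solves \eqref{app} with $W=V+\eps U(\cdot-y)$, and
\begin{equation}\label{level}
Q_\eps(u)+\int Wu^2=\cD(u)=\Psi_\eps(v,y)^{\frac r{r-1}} .
\end{equation}
If in addition $\partial_y\Psi_\eps(v,y)=0$, then $\int\nabla V\,u^2=0$.

For repulsive potentials we maximize over the position $y$. The idea goes back to the barycentre constructions for positive solutions in \cite{BC,BL}; here it is combined with the Borsuk--Ulam theorem.

\begin{Proposition}\label{link}
Assume {\rm(V$_-$)}. There are $0<a<b$ such that, for every $k$ and every sufficiently small $\eps>0$ (depending on $k$), $\Psi_\eps$ has a critical point in $\cS\times\R^N$ with $ak^\vartheta\le\Psi_\eps\le bk^\vartheta$.
\end{Proposition}

\begin{proof}
Write $\Psi=\Psi_\eps$. By Lemma \ref{width} we can choose $a<b$, independent of $k$ and $\eps$, so that
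\begin{itemize}
\item $\Psi(v,y)>ak^\vartheta$ whenever $h_k(v)=0$;
\item $\Psi\le bk^\vartheta$ on $(E_k\cap\cS)\times\R^N$, provided that $\eps\int Uv^2\le\int v^2$ on $E_k$.
\end{itemize}
Fix such an $\eps$.

Let $v\in\cS$ and $|y|=\ell$, with $\Psi(v,y)\le bk^\vartheta$. Then $\|v\|_2\ge c$, while $\int_{|x|>\tau_0\ell}v^2\le(\tau_0\ell)^{-p}$. By \eqref{cone}, for large $\ell$,
$$-\frac y{|y|}\cdot\int\nabla V(x+y)v^2\,dx\ge c\ell^{-1-\gamma}-C\ell^{-p}.$$
Since $p>1+\gamma$, we can fix $\ell$ so large that $y\cdot\partial_y\Psi<0$ at all these points.

Suppose that the closed set
$$Z:=\{(v,y)\in\cS\times\overline B_\ell:\ ak^\vartheta\le\Psi(v,y)\le bk^\vartheta\}$$
contains no critical point. By the compactness property above, $\|\Psi'\|\ge2\delta>0$ on $Z$. We claim that there is a locally Lipschitz tangent field $Y=(Y_1,Y_2)$ on $\cS\times\R^N$, with $\|Y\|\le1$, $Y_1$ odd and $Y_2$ even in $v$, such that
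$$\Psi'Y\le0\ \hbox{ everywhere},\qquad\Psi'Y\le-\delta\ \hbox{ on }Z,\qquad y\cdot Y_2>0\ \hbox{ on }Z\cap\{|y|=\ell\}.$$
Indeed, at each point of $Z$ the normalized negative gradient satisfies these conditions strictly, and outside $Z$ the zero vector is admissible. The conditions are convex, so a partition of unity followed by symmetrization gives $Y$.

Let $(v_t,y_t)$ be the flow of $Y$ with initial point in $(E_k\cap\cS)\times\overline B_\ell$, and put
$$F_t:=\big(h_k(v_t),\,y_t\big)\in\R^{k-1}\times\R^N .$$
Suppose that $F_t=0$ along some trajectory. Then $ak^\vartheta<\Psi\le bk^\vartheta$ on that trajectory during $[0,t]$. In this range of values the set $\{|y|\ge\ell\}$ is forward invariant. Since $y_t=0$, the trajectory never met this set, and so it stayed in $Z$. This has two consequences:
\begin{itemize}
\item $F_t$ has no zero with $|y_0|=\ell$;
\item $F_t$ has no zero at all for $t>(b-a)k^\vartheta/\delta$.
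\end{itemize}
By the first property and Lemma \ref{borsuk}, $F_t$ has a zero for every $t\ge0$. This contradicts the second.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We first pass to the limit in Proposition \ref{nosplit}.

\begin{Lemma}\label{limit}
In the setting of Proposition \ref{nosplit}, suppose $\eps_n\to0$. Along a subsequence, $u_n(\cdot+x_n)$ converges strongly in $H^s$ to a nontrivial solution $u$ of \eqref{eq} with potential $\widetilde V$, and $\cD(u_n)\to\cD(u)$. Here $\widetilde V$ is a translate of $V$ if $x_n$ is bounded, and $\widetilde V=V_\infty$ otherwise.
\end{Lemma}

\begin{proof}
By Proposition \ref{nosplit}, $W_n(\cdot+x_n)\to\widetilde V$ locally uniformly. By \eqref{one} and Rellich's theorem, $\tilde u_n:=u_n(\cdot+x_n)$ converges weakly in $H^s$ and strongly in $L^2\cap L^q$ to some $u$. It is nonzero by \eqref{multi}. Testing with $C_c^\infty$ functions shows that $u$ solves the limit equation. Finally,
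$$\limsup_n\Big(Q_0(\tilde u_n)+\int V(\cdot+x_n)|\tilde u_n|^2\Big)\le\lim_n\cD(u_n)=\cD(u)=Q_0(u)+\int\widetilde V|u|^2,$$
which gives strong convergence in $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The nontrivial solutions in question are $\Lambda$-solutions with data $(0,V)$ and $\Lambda=\frac{2r}{r-1}E$. By \eqref{force} they satisfy $\int\nabla V|u|^2=0$. So Proposition \ref{nosplit} applies to every sequence of them, with $\eps_n=0$ and $y_n=0$. It follows that the diameter of the set of centres is uniformly bounded. Under (V$_\pm$) the centres themselves are uniformly bounded. The decay follows from \eqref{multi} and the compactness from Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Maximizing in $t$ gives
$$c_k(V)=\frac{r-1}{2r}\lambda_k^{\frac r{r-1}},\qquad\lambda_k:=\inf_A\max_{v\in A}\Psi_0(v,0).$$
Every set of genus at least $k$ contains a zero of $h_k$, and the unit sphere of $E_k$ has genus $k$. Hence $\lambda_k\asymp k^\vartheta$ by Lemma \ref{width}, and \eqref{exp} gives the order of $c_k(V)$.

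For $\eps>0$ define $\lambda_{k,\eps}$ in the same way, using $\Psi_\eps(\cdot,0)$ and compact symmetric subsets of $\cS$. This functional is even, bounded from below, and satisfies the Palais--Smale condition on $\cS$. By the Lusternik--Schnirelmann theorem \cite[Section II.5]{Str}, $\lambda_{k,\eps}$ is a critical value.

We claim that $\lambda_{k,\eps}\to\lambda_k$ as $\eps\to0$. Clearly $\lambda_{k,\eps}\ge\lambda_k$. Conversely, let $A\subset H^s$ be admissible. The $H^s$-orthogonal projection $P$ onto a suitable finite-dimensional subspace of $C_c^\infty$ is uniformly as close to the identity on $A$ as we wish. The set $PA$ has genus at least $k$, and $\Psi_\eps(\cdot,0)\to\Psi_0(\cdot,0)$ uniformly on it. This proves the claim.

Let $\eps_n\to0$. By \eqref{level} we obtain $\Lambda$-solutions $u_n\in H^1$ with data $(\eps_n,V+\eps_nU)$ and $\frac{r-1}{2r}\cD(u_n)\to c_k(V)$. Proposition \ref{nosplit}, case (a) or (b), and Lemma \ref{limit} give a solution with energy $c_k(V)$. After a translation its potential is $V$ or $V_\infty$, and it is $V$ in case (b). For constant $V$ the two potentials coincide.
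\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Under (V$_+$) this is contained in Theorem \ref{T2}. Assume (V$_-$), fix $k$, and let $\eps_n\to0$. Proposition \ref{link} and \eqref{level} provide solutions $u_n$ as in case (c) of Proposition \ref{nosplit}, with
$$(ak^\vartheta)^{\frac r{r-1}}\le\cD(u_n)\le(bk^\vartheta)^{\frac r{r-1}} .$$
Their centres are bounded. Lemma \ref{limit} therefore gives a solution of \eqref{eq} satisfying the same two bounds. By \eqref{exp} its energy has the stated order, which tends to infinity with $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The energies are positive, and they are unbounded by Theorems \ref{T2} and \ref{T3}. Suppose that solutions $u_n$ have distinct and bounded energies. By Lemma \ref{H1} and Theorem \ref{T1}, a subsequence converges in $H^s$ to a solution $u$, after translations if $V$ is constant.

We now use the standard argument of \L ojasiewicz and Simon \cite{Sim}. For $r=2$, the functional $\cI_V$ is a continuous polynomial on $H^s$, regarded as a real Hilbert space. Its Hessian at $u$ is
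$$h\mapsto Q_0(h)+\int V|h|^2-\int\Phi_u|h|^2-2\int\big(K*\re(\bar uh)\big)\re(\bar uh).$$
The last two forms are compact, because $\Phi_u$ is bounded and vanishes at infinity, and $h\mapsto\bar uh$ is compact from $H^s$ to $L^{2N/(N+\alpha)}$. So the Hessian is Fredholm.

By Lyapunov--Schmidt reduction, the critical points near $u$ correspond, with the same values, to those of a real analytic function $\phi$ of finitely many variables near $0$. \L ojasiewicz's inequality $|\phi-\phi(0)|^{\theta'}\le C|\nabla\phi|$, valid near $0$ for some $\theta'\in(0,1)$, shows that they all have the value $\cI_V(u)$. This contradicts the choice of $u_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{SN}]
For $V\equiv1$, take $X=x\chi(x/T)$ in \eqref{id} and let $T\to\infty$. We obtain
$$(N-2s)Q_0(u)+N\|u\|_2^2=\frac{N+\alpha}r\cD(u).$$
Together with $Q_0(u)+\|u\|_2^2=\cD(u)$, this gives $\|u\|_2^2=3\cI_1(u)$ for the first equation and $\|u\|_2^2=2\cI_1(u)$ for the second.

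In the first case, rescaling to frequency $\mu$ multiplies the mass by $\mu^{1/2}$. Unit mass thus corresponds to $\mu=(3\cI_1(u))^{-2}$, and $c_k\asymp k^{1/3}$. In the second case rescaling preserves the mass. Theorems \ref{T2} and \ref{T4} give the result.
\end{proof}

\appendix
\section{Appendix}

\begin{Lemma}\label{H1}
If $s\ge\frac12$ or $r\ge2$, every solution $u\in H^s$ of \eqref{eq} belongs to $H^1$.
\end{Lemma}

\begin{proof}
By Lemma \ref{bounds}, $u$ and $\Phi_u|u|^{r-1}$ lie in $L^1\cap L^\infty$. Hence $u\in H^{2s}$, which settles the case $s\ge\frac12$.

Let $r\ge2$ and $\delta_hu:=u(\cdot+h)-u$. Then $\|\delta_h|u|^r\|_1+\|\delta_h|u|^r\|_2\le C\|\delta_hu\|_2$. Writing $K\in L^1+L^\infty$, we get $\big\||u|^{r-1}\delta_h\Phi_u\big\|_2\le C\|\delta_hu\|_2$. The map $\zeta\mapsto|\zeta|^{r-2}\zeta$ is locally Lipschitz and $V$ is Lipschitz, so the equation gives
$$\|\delta_hu\|_{H^{2s}}\le C\|\delta_hu\|_2+C|h| .$$
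Interpolating $L^2$ between $H^{2s}$ and $H^{-1}$, we obtain $\|\delta_hu\|_2\le C\|\delta_hu\|_{H^{-1}}+C|h|\le C|h|$.
\end{proof}

\begin{Lemma}\label{borsuk}
Let $F_t=(F_t^1,F_t^2):S^{k-1}\times\overline B_\ell\to\R^{k-1}\times\R^N$, $t\in[0,T]$, be a continuous homotopy, with $F_t^1$ odd and $F_t^2$ even in $\omega\in S^{k-1}$. Assume that $F_0^2(\omega,y)=y$, and that no $F_t$ vanishes on $S^{k-1}\times\partial B_\ell$. Then $F_T$ has a zero.
\end{Lemma}

\begin{proof}
The maps $F_t$ are sections of a vector bundle of rank $k-1+N$ over the compact manifold $\R P^{k-1}\times\overline B_\ell$, which has the same dimension. The number of zeros modulo $2$, defined by transversal approximation, is invariant under homotopies that do not vanish on the boundary. A linear homotopy in the first component joins $F_0$ to $(\omega,y)\mapsto(\omega_1,\dots,\omega_{k-1},y)$. This section has exactly one zero, and it is transversal.
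\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ack} N. Ackermann, \emph{On a periodic Schr\"odinger equation with nonlocal superlinear part}, Math. Z. \textbf{248} (2004).

\bibitem{Ash} S. Ashida, \emph{Finiteness of the number of critical values of the Hartree--Fock energy functional less than a constant smaller than the first energy threshold}, Kyushu J. Math. \textbf{75} (2021).

\bibitem{BL} A. Bahri, Y. Y. Li, \emph{On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\R^N$}, Rev. Mat. Iberoamericana \textbf{6} (1990).

\bibitem{BC} V. Benci, G. Cerami, \emph{Positive solutions of some nonlinear elliptic problems in exterior domains}, Arch. Rational Mech. Anal. \textbf{99} (1987).

\bibitem{BG} R. M. Blumenthal, R. K. Getoor, \emph{Some theorems on stable processes}, Trans. Amer. Math. Soc. \textbf{95} (1960).

\bibitem{CDS} G. Cerami, G. Devillanova, S. Solimini, \emph{Infinitely many bound states for some nonlinear scalar field equations}, Calc. Var. Partial Differential Equations \textbf{23} (2005).

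\bibitem{CGWY} P. Chen, Q. Guo, J. Wei, Y. Yu, \emph{Uniqueness and nondegeneracy of ground state for the $L^2$-critical boson star equation}, arXiv:2609.23771.

\bibitem{CCS} S. Cingolani, M. Clapp, S. Secchi, \emph{Multiple solutions to a magnetic nonlinear Choquard equation}, Z. Angew. Math. Phys. \textbf{63} (2012).

\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, \emph{Infinitely many free or prescribed mass solutions for fractional Hartree equations and Pohozaev identities}, arXiv:2305.14003.

\bibitem{CX} Y.-X. Cui, J. Xia, \emph{Saddle solutions for the fractional Choquard equation}, arXiv:2105.12627.

\bibitem{DSS} P. d'Avenia, G. Siciliano, M. Squassina, \emph{On fractional Choquard equations}, Math. Models Methods Appl. Sci. \textbf{25} (2015).

\bibitem{DHM} R. DeVore, R. Howard, C. Micchelli, \emph{Optimal nonlinear approximation}, Manuscripta Math. \textbf{63} (1989).

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.

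\bibitem{Gal} M. Gallo, \emph{Asymptotic decay of solutions for sublinear fractional Choquard equations}, arXiv preprint, October 2023.

\bibitem{GMVS} M. Ghimenti, V. Moroz, J. Van Schaftingen, \emph{Least action nodal solutions for the quadratic Choquard equation}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem{GVS} M. Ghimenti, J. Van Schaftingen, \emph{Nodal solutions for the Choquard equation}, J. Funct. Anal. \textbf{271} (2016).

\bibitem{Gro} M. Gromov, \emph{Dimension, non-linear spectra and width}, Lecture Notes in Math. \textbf{1317}, Springer, 1988.

\bibitem{HJX} Y. Hu, A. Jevnikar, W. Xie, \emph{Infinitely many solutions for Schr\"odinger--Newton equations}, Commun. Contemp. Math. (2024).

\bibitem{Kas} B. S. Kashin, \emph{Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977).

\bibitem{Lio} P.-L. Lions, \emph{The Choquard equation and related questions}, Nonlinear Anal. \textbf{4} (1980).

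\bibitem{MPS} L. Maia, B. Pellacci, D. Schiera, \emph{Symmetric positive solutions to nonlinear Choquard equations with potentials}, Calc. Var. Partial Differential Equations \textbf{61} (2022).

\bibitem{Mey} Y. Meyer, \emph{Wavelets and Operators}, Cambridge University Press, 1992.

\bibitem{MS0} V. Moroz, J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. \textbf{265} (2013).

\bibitem{MS3} V. Moroz, J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017).

\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983).

\bibitem{Str} M. Struwe, \emph{Variational Methods}, 4th ed., Springer, 2008.

\bibitem{Weth} T. Weth, \emph{Energy bounds for entire nodal solutions of autonomous superlinear equations}, Calc. Var. Partial Differential Equations \textbf{27} (2006).

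\bibitem{XW} J. Xia, Z.-Q. Wang, \emph{Saddle solutions for the Choquard equation}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

\end{thebibliography}
\end{document}
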